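\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\ind}{\mathbf 1}
\newcommand{\bbE}{\mathbb E}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\tf}{\textsc{f}}
\newcommand{\dd}{\,\mathrm d}

\title[Stretched exponential pinning: a short proof]
{The order of the phase transition for disordered pinning with stretched exponential tails: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider the disordered pinning of a renewal with inter-arrival law $K(n)\sim c_K\exp(-n^\zeta)$. A theorem of Lacoin states that the transition is of first order when $\zeta>1/2$, and bounds its order when $\zeta\le1/2$. We give a short proof of this theorem. It consists of one fractional moment estimate, performed at the largest jump length which is not rare. We also give short proofs of the complementary rounding results. In particular we show that the transition is rounded for all $\zeta\le 1/2$, without assuming that the disorder is Gaussian or that $K$ is log-convex.\\
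{\it Keywords: Disordered pinning, First order transition, Fractional moments, Rounding effect.}
\end{abstract}

\maketitle

\section{Introduction}

Whether a first order phase transition survives the addition of impurities depends on a competition between the fluctuations of the disorder and the cost of switching from one phase to the other \cite{IM,AW}. For the pinning of a renewal on a defect line, switching means making a long jump. When the jumps have a power-law tail this is cheap, and disorder always rounds the transition \cite{GT1,CdH}.

Lacoin \cite{L} discovered that for stretched exponential tails both outcomes occur. Jumping over a segment of length $\ell$ costs $\ell^\zeta$, the disorder on that segment fluctuates by $\ell^{1/2}$, and the transition stays of first order exactly when $\zeta>1/2$. Our aim is to give a simpler proof of his main theorem, which is the lower bound on the free energy, and then of the accompanying upper bounds.

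\subsection{The disordered pinning model}

Let $\tau$ be a renewal process started from $0$, with law $\bP$. Its inter-arrival law $K$ is a probability on $\{1,2,\dots\}$ such that, for some $\zeta\in(0,1)$ and $c_K>0$,
\begin{equation}\label{K}
K(n)=c_K(1+o(1))\exp(-n^\zeta).
\end{equation}
The points of $\tau$ are called contacts, and its increments are called jumps. The environment $(\omega_x)_{x\ge0}$, with law $\bbP$, is IID and centered, with unit variance and finite exponential moments. For $\beta>0$ and $h\in\mathbb R$ set
\begin{equation}\label{Z}
Z_N:=\bE\Big[\exp\Big(\sum_{x\in\tau\cap[0,N)}(\beta\omega_x+h)\Big)\ind_{\{N\in\tau\}}\Big].
\end{equation}
We write $\bP_N$ for the associated Gibbs measure on $\tau\cap[0,N]$, and $\langle\,\cdot\,\rangle_N:=\bbE\bE_N[\,\cdot\,]$. It is more usual to sum over $\tau\cap(0,N]$ in \eqref{Z}. This multiplies $Z_N$ by $e^{\beta(\omega_N-\omega_0)}$, and changes neither $\bP_N$ nor the free energy.

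\subsection{The free energy and the contact fraction}

The only facts about the model that we take from the literature are the following consequences of superadditivity, convexity and Jensen's inequality (see \cite[Chapters 4 and 5]{G}). The free energy
\[
\tf(h)=\tf(\beta,h):=\lim_{N\to\infty}\frac1N\log Z_N
\]
exists almost surely and in $L^1$, and is deterministic. As a function of $h$ it is non-negative, non-decreasing, convex and $1$-Lipschitz. The critical point $h_c=h_c(\beta):=\sup\{h:\tf(h)=0\}$ lies in $(-\infty,0]$. Finally, let $\cN:=|\tau\cap[0,N)|$ be the number of jumps. Wherever $\tf$ is differentiable in $h$,
\begin{equation}\label{contact}
\tf'(h)=\lim_{N\to\infty}\frac1N\langle\cN\rangle_N .
\end{equation}

\section{Presentation of the results}

\subsection{Results}

The constants $c$ and $C$ are positive and may change from line to line. They depend only on $K$ and on the law of $\omega$. For the lower bound we make the same hypothesis as \cite{L}. It covers bounded and Gaussian environments \cite{Led}.

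\begin{assumption}\label{conc}
There are constants $C_1,C_2$ such that, for every $N$, every convex function $G$ of $(\omega_0,\dots,\omega_N)$ which is $k$-Lipschitz for the Euclidean norm satisfies
\[
\bbP(|G-\bbE G|\ge t)\le C_1\exp\big(-t^2/(C_2k^2)\big)\qquad\text{for all }t\ge0.
\]
\end{assumption}

The main result is \cite[Theorem 2.3]{L}. (Statement numbers from \cite{L} refer to its arXiv version.)

\begin{theorem}\label{main}
Under Assumption \ref{conc}, there is a constant $c$ with the following properties.
\begin{itemize}
\item[(i)] If $\zeta>1/2$, then for all $\beta>0$ and all $h$,
\[
\tf(\beta,h)\ge c\min(1,\beta^{-2})\,(h-h_c(\beta))_+ .
\]
\item[(ii)] If $\zeta\le1/2$, then for all $\beta>0$ there is $u_0(\beta)>0$ such that for $u\in(0,u_0(\beta))$,
\[
\tf(\beta,h_c(\beta)+u)\ge c\Big(\frac{u}{\beta^2|\log u|}\Big)^{\frac{1-\zeta}{\zeta}} .
\]
\end{itemize}
\end{theorem}

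\begin{remark}
In \cite{L} the factor in (i) is misprinted as $\max(1,\beta^{-2})$, while the proof there works with the minimum. The maximum is ruled out for small $\beta$ by the bound $\tf\le(h-h_c)_+$, and for large $\beta$ by Theorem \ref{gauss} with $u=\beta$.
\end{remark}

The next two results go in the opposite direction. The first contains \cite[Theorem 2.4]{L}.

\begin{theorem}\label{gauss}
If the environment is Gaussian, then for all $\zeta\in(0,1)$ and $0<u\le\beta$,
\[
\tf(\beta,h_c(\beta)+u)\le C(u/\beta)^{2(1-\zeta)} .
\]
\end{theorem}

The second extends \cite[Theorem 2.5]{L}, which treats $\zeta=1/2$ and whose proof uses a log-convex $K$ and a Gaussian environment. We need neither of these, nor Assumption \ref{conc}.

\begin{theorem}\label{round}
If $\zeta\le1/2$, then for all $\beta>0$ we have $\tf(\beta,h_c(\beta)+u)=o(u)$ as $u\downarrow0$.
\end{theorem}

Hence, for every environment satisfying Assumption \ref{conc}, the transition is of first order if and only if $\zeta>1/2$.

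\subsection{The idea of the proof}

Here is an informal account of the proof of Theorem \ref{main}. Suppose that the polymer of length $\ell$ consists of a single jump with probability more than $\ell^{-3}$. Then the other trajectories cannot be much better than this jump. By concentration, those with $n$ contacts have a total weight of at most about $\exp(-\ell^\zeta+C\beta\sqrt{n\log\ell})$.

Now take the \emph{largest} $\ell$ with this property. Longer jumps are rare, so a long polymer is essentially a chain of pieces of length of order $\ell$. Each piece has about $\ell\,\tf'$ contacts and contributes about $\ell\,\tf$ to $\log Z_N$. We thus expect
\[
\ell\,\tf+\ell^\zeta\le C\beta\sqrt{\ell\,\tf'\log\ell}\,.
\]
When $\zeta>1/2$, this keeps $\tf'$ away from zero whatever the value of $\ell$.

\subsection{Comparison with earlier work}

The proof in \cite{L} restricts the partition function to trajectories of small contact density and decomposes it according to the positions of all long jumps. It then counts these configurations, bounds the mean of each term in terms of $\tf$, and takes a union bound. The lengths of the long jumps may be of many different orders, and this is a real difficulty. Indeed, the last display in the proof of \cite[Lemma 4.6]{L} bounds a sum $\sum x_i^\zeta$ from below by Jensen's inequality, whereas concavity gives an upper bound. Our argument needs no restriction on the density, no comparison of finite volume means with $\tf$, and no estimate on the total cost of the long jumps. Only one length matters.

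We keep two ideas from \cite{L}: the Lipschitz constant $\beta\sqrt n$ for trajectories with $n$ contacts, and the passage through a differential inequality. It is known that the mean of $1/Z_\ell$ governs long jumps, and that its decay rate can be bounded in terms of $\tf$ and $\tf'$; see \cite{GT2} and \cite[Section 2.6]{GT3}. The fractional moment computation is a variant of the criterion in \cite[Section 2.1]{DGLT}, and the cutting into pieces is in the spirit of Alexander's method \cite{A}. What we add is the use of a frequent jump to bound partition functions from \emph{above}, together with the extremal choice of its length.

The upper bounds follow \cite{L} more closely. Section \ref{secgauss} streamlines his version of the rare stretch strategy of \cite{GT1}. Section \ref{secround} uses, as he does, a perturbation of the environment of size $N^{-1/2}$ in the manner of \cite{IM,AW}. There, a bound which is uniform in the boundary condition replaces the FKG inequality, and a resampling replaces the Gaussian shift.

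\section{Preliminaries}

\subsection{Notation}

By \eqref{K} we can fix an integer $s\ge0$ such that
\begin{equation}\label{Kb}
K(n)\le Ce^{-n^\zeta}\ \text{ for all }n\ge1,\qquad K(n)\ge ce^{-n^\zeta}\ \text{ for all }n>s.
\end{equation}
If $K$ never vanishes one can take $s=0$.

The weight of a trajectory $x_0<\dots<x_n$ is $\prod_{i<n}e^{\beta\omega_{x_i}+h}K(x_{i+1}-x_i)$. The total weight of the trajectories from $a$ to $b$ is denoted by $Z_{[a,b]}$, so that $Z_N=Z_{[0,N]}$ and $Z_0=1$. It depends only on $(\omega_x)_{a\le x<b}$. We let $Z_\ell(n)$ be the contribution to $Z_\ell$ of the trajectories with $n$ jumps. For $\ell>s$ we set
\[
q_\ell:=\bbE\big[Z_\ell(1)/Z_\ell\big].
\]
This is the averaged probability that the polymer of length $\ell$ makes a single jump. Conditionally on $a,a+\ell\in\tau$, the polymer between these two points is a polymer of length $\ell$ in a shifted environment. Hence for all $N$ and $a$,
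\begin{equation}\label{gap}
\bbE\,\bP_N(\tau\text{ jumps from $a$ to $a+\ell$})\le q_\ell .
\end{equation}

\subsection{A frequent jump makes the partition function small}

\begin{lemma}\label{small}
Under Assumption \ref{conc}, for all $h\le1$, $\ell>s$, $n\ge1$ and $\theta\in(0,1]$,
\[
q_\ell\,\bbE\big[Z_\ell(n)^\theta\big]\le C\,K(\ell)^\theta\,e^{C_2\theta^2\beta^2n}.
\]
\end{lemma}

\begin{proof}
Let $G$ be convex and $k$-Lipschitz, and set $\bar G:=G-\bbE G$. Integrating the tail bound of Assumption \ref{conc} gives $\bbE \exp(\bar G^2/(2C_2k^2))\le1+C_1$. Since $\theta|\bar G|\le\bar G^2/(2C_2k^2)+C_2\theta^2k^2/2$, we get
\begin{equation}\label{laplace}
\bbE e^{\pm\theta\bar G}\le(1+C_1)e^{C_2\theta^2k^2/2}.
\end{equation}

We may assume that $Z_\ell(n)>0$, a condition which does not depend on $\omega$. Set $G_1:=\log Z_\ell(n)-h$ and $G_2:=G_1-\beta\omega_0$. Each is the logarithm of a positive combination of terms $\exp(\beta\sum_{x\in S}\omega_x)$ with $|S|\le n$, and is therefore convex and $\beta\sqrt n$-Lipschitz. Moreover
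\[
\frac{Z_\ell(1)}{Z_\ell}\le\min\Big(1,\frac{Z_\ell(1)}{Z_\ell(n)}\Big)\le\Big(\frac{Z_\ell(1)}{Z_\ell(n)}\Big)^\theta=K(\ell)^\theta e^{-\theta G_2}.
\]
Thus $q_\ell\,\bbE[Z_\ell(n)^\theta]\le e^{\theta h}K(\ell)^\theta\,\bbE[e^{-\theta G_2}]\,\bbE[e^{\theta G_1}]$. Now apply \eqref{laplace} to both expectations. The means of $G_1$ and $G_2$ are equal and cancel.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Reduction to an estimate at one scale}

Given $\ell>s$, we cut the trajectory at the points
\[
T_0:=0,\qquad T_{j+1}:=\min\{x\in\tau\cap[0,N]:\ x\ge T_j+\ell-s\},
\]
for as long as they exist. Let $T_J$ be the last one. This produces $J$ \emph{pieces} $\tau\cap[T_{j-1},T_j]$, followed by a remainder of length less than $\ell$.

\begin{proposition}\label{key}
Under Assumption \ref{conc}, there is an integer $\ell_0\ge s+4$, independent of $\beta$ and $h$, such that the following holds. If $\tf$ is differentiable at $h\le1$, and if $\ell\ge\ell_0$ satisfies $q_\ell>\ell^{-3}$, then
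\begin{equation}\label{keyeq}
\tf(h)+\frac{\ell^\zeta}{2}\liminf_{N\to\infty}\frac{\langle J\rangle_N}{N}\le 12\,C_2\beta^2\,\frac{\log\ell}{\ell^\zeta}\,\tf'(h)+\frac{\ell^{\zeta-1}}{16}.
\end{equation}
\end{proposition}

We first deduce the theorem, and prove the proposition in Section \ref{seckey}.

\begin{proof}[Proof of Theorem \ref{main}]
Let $h\in(h_c,1]$ be a point where $\tf$ is differentiable. Since $\tf(h)>0$, inequality \eqref{keyeq} fails for all large $\ell$. We can therefore define $\ell$ as the smallest integer $\ge\ell_0$ such that $q_m\le m^{-3}$ for all $m>\ell$.

Let $L$ be the total length of the jumps longer than $\ell$. By \eqref{gap},
\[
\langle L\rangle_N\le N\sum_{m>\ell}m\,q_m\le N/2 .
\]
Every trajectory satisfies
\[
N\le\ell\,\cN+L\qquad\text{and}\qquad N\le2\ell J+\ell+L,
\]
the second because a piece deprived of its last jump is shorter than $\ell$. If $\ell=\ell_0$, the first inequality and \eqref{contact} give $\tf'\ge1/(2\ell_0)$. If $\ell>\ell_0$, then $q_\ell>\ell^{-3}$ by minimality, and the second inequality gives $\liminf\langle J\rangle_N/N\ge1/(4\ell)$. In this case \eqref{keyeq} yields
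\[
\tf+\frac{\ell^{\zeta-1}}{16}\le12\,C_2\beta^2\,\frac{\log\ell}{\ell^\zeta}\,\tf' .
\]
So for almost every $h\in(h_c,1]$ we have
\begin{equation}\label{ode}
\tf'\ge c\min\Big(1,\ \beta^{-2}\inf_{m\ge2}\frac{\tf\,m^\zeta+m^{2\zeta-1}}{\log m}\Big).
\end{equation}

If $\zeta>1/2$, the infimum is at least a positive constant. Hence $\tf'\ge c\min(1,\beta^{-2})$ almost everywhere on $(h_c,1]$, and by convexity on $(h_c,\infty)$. This proves (i).

Suppose now that $\zeta\le1/2$, and set $\kappa:=\zeta/(1-\zeta)$. We take $u=h-h_c$ small, depending on $\beta$, so that $m_*:=\tf^{-1/(1-\zeta)}$ is large. The function $m^{2\zeta-1}/\log m$ decreases on $[2,m_*]$, and $\tf\,m^\zeta/\log m$ increases on $[m_*,\infty)$. At $m_*$ both are equal to $(1-\zeta)\tf^{1-\kappa}/|\log\tf|$, which tends to zero with $u$. Thus \eqref{ode} gives $\tf^{\kappa-1}|\log\tf|\,\tf'\ge c\beta^{-2}$ near $h_c$. Integrating,
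\[
c\beta^{-2}u\le\int_0^{\tf}y^{\kappa-1}|\log y|\dd y\le C\,\tf^\kappa|\log\tf| ,\qquad\text{where }\tf=\tf(h_c+u).
\]
As $\tf^{\kappa/2}|\log\tf|\to0$, this forces $\tf^{\kappa/2}\ge u$ for small $u$. We can then replace $|\log\tf|$ by $(2/\kappa)|\log u|$ on the right, which proves (ii).
\end{proof}

\subsection{Proof of Proposition \ref{key}}\label{seckey}

Set
\[
\theta:=12\,\ell^{-\zeta}\log\ell,\qquad\lambda:=C_2\theta\beta^2,
\]
and take $\ell_0$ large enough that $\theta\le1$ for all $\ell\ge\ell_0$. We modify the model by giving a reward $\ell^\zeta/2$ to each piece and a penalty $\lambda$ to each jump:
\[
\widetilde Z_N:=Z_N\,\bE_N\big[\exp(\ell^\zeta J/2-\lambda\cN)\big].
\]
We shall bound $\bbE[\widetilde Z_N^\theta]$ using the inequality $(\sum a_i)^\theta\le\sum a_i^\theta$.

Let $Y_m(n)$ be the total weight of the trajectories from $0$ to $m$ which have $n$ jumps and consist of exactly one piece, with no remainder. The last but one point $x$ of such a trajectory satisfies $x<\ell-s\le m$. Hence $K(m-x)\le CK(\ell-x)$ by \eqref{Kb}. Moving the endpoint from $m$ to $\ell$, we obtain $Y_m(n)\le CZ_\ell(n)$. Since $q_\ell>\ell^{-3}$ and $e^{\theta\ell^\zeta}=\ell^{12}$, Lemma \ref{small} gives
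\[
\bbE[Y_m(n)^\theta]\le C\ell^{-9}e^{\theta\lambda n}.
\]
The modified weight of a piece of length $m$ is $\widetilde Y_m:=\sum_{n=1}^{\ell}e^{\ell^\zeta/2-\lambda n}\,Y_m(n)$. If $\ell_0$ is large enough, then for every $m$,
\[
\bbE[\widetilde Y_m^\theta]\le\ell\cdot\ell^6\cdot C\ell^{-9}\le1/\ell .
\]

We now decompose $\widetilde Z_N$ according to the set $\{T_1,\dots,T_J\}\subset\{1,\dots,N\}$. Each term is at most the product of $J$ shifted copies of variables $\widetilde Y_m$ and of $Z_{[T_J,N]}$, with $N-T_J<\ell$. These factors involve disjoint parts of the environment, so they are independent. With $D:=\max_{0\le r<\ell}\bbE[Z_r^\theta]$, which is finite and does not depend on $N$, we get
\[
\bbE[\widetilde Z_N^\theta]\le D\sum_{j=0}^N\binom Nj\ell^{-j}\le De^{N/\ell}.
\]
Jensen's inequality, applied to $\bE_N$ and then to $\bbE$, gives
\[
\bbE\log Z_N+\frac{\ell^\zeta}{2}\langle J\rangle_N-\lambda\langle\cN\rangle_N\le\bbE\log\widetilde Z_N\le\frac1\theta\Big(\log D+\frac N\ell\Big).
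\]
Divide by $N$, let $N\to\infty$ and use \eqref{contact}. Since $1/(\theta\ell)\le\ell^{\zeta-1}/16$ for $\ell\ge4$, we obtain \eqref{keyeq}. \qed

\section{Proof of Theorem \ref{gauss}: rounding for Gaussian disorder}\label{secgauss}

The last two sections are independent of the proof of Theorem \ref{main}. Both use a partition function whose two ends are free. For $\sigma=\{x_1<\dots<x_n\}$ set
\[
v(\sigma):=\prod_{i=1}^ne^{\beta\omega_{x_i}+h}\prod_{i=1}^{n-1}K(x_{i+1}-x_i),
\]
with $v(\emptyset):=1$. With $B:=\{1,\dots,N\}$, define
\[
X_N(h):=\log\sum_{\sigma\subset B}v(\sigma)\ \ge0 .
\]

\begin{lemma}\label{fv}
For any law of the environment, all $h$ and $N$, and every event $\cA$ depending on $(\omega_x)_{x\in B}$,
\[
N\tf(h)\le\bbE X_N(h),\qquad\bbE[X_N(h)\ind_\cA]\le(N+s)\tf(h)+CN^\zeta\,\bbP(\cA)^{1-\zeta}.
\]
\end{lemma}

\begin{proof}
Split $(0,MN]$ into $M$ translates of $B$, and bound by $1$ the factor $K$ of each jump which is not contained in one of them. This gives $\bbE\log Z_{MN}\le M\,\bbE X_N(h)$, and hence the first inequality.

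For the second, let $N':=N+s$ and consider the blocks $iN'+B$, $0<i<M$, in the system of length $MN'+1$. Let $i_1<\dots<i_r$ be the indices of the blocks in which the translate of $\cA$ occurs, and set $i_0:=0$, $i_{r+1}:=M$. Keep only the trajectories whose interior contacts lie in these $r$ blocks. Such a trajectory has at most $r+1$ jumps which are not contained in a block. Each goes from an index $i_j$ to an index $i_k$, and has length in $(s,2N'(i_k-i_j)]$. By \eqref{Kb} and the subadditivity and concavity of $x\mapsto x^\zeta$, the sum of $-\log K$ over these jumps is at most
\[
CN^\zeta\sum_{j=0}^r(i_{j+1}-i_j)^\zeta\le CN^\zeta(r+1)^{1-\zeta}M^\zeta .
\]
Sum over the configurations in the selected blocks, take the logarithm and average. Since $\bbE r\le M\bbP(\cA)$, Jensen's inequality gives
\[
\bbE\log Z_{MN'+1}\ge h+(M-1)\bbE[X_N(h)\ind_\cA]-CN^\zeta(M\bbP(\cA)+1)^{1-\zeta}M^\zeta .
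\]
It remains to divide by $M$ and let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gauss}]
Let $N:=\lfloor\beta^2/u^2\rfloor\ge1$. Increasing $h$ by $u$ amounts to shifting the environment in $B$ by $u/\beta$. The density $\varphi$ of the shifted law satisfies $\bbE\varphi^p=e^{p(p-1)Nu^2/(2\beta^2)}\le e^{p^2/2}$ for $p\ge1$. Using both parts of Lemma \ref{fv} and $\tf(h_c)=0$,
\begin{align*}
N\tf(h_c+u)\le\bbE[\varphi X_N(h_c)]&=\int_0^\infty\bbE[X_N(h_c)\ind_{\{\varphi>t\}}]\dd t\\
&\le CN^\zeta\int_0^\infty\bbP(\varphi>t)^{1-\zeta}\dd t .
\end{align*}
The last integral is bounded by a constant, by Markov's inequality with $p=2/(1-\zeta)$. We conclude using $N\ge\beta^2/(2u^2)$.
\end{proof}

\section{Proof of Theorem \ref{round}: rounding for $\zeta\le1/2$}\label{secround}

Let $c_0\in[0,1]$ be the right derivative of $\tf$ at $h_c$. For $\rho\in(0,1)$ set
\[
W_N(\rho):=\sum_{\sigma\subset B,\ |\sigma|>\rho N}v(\sigma),\qquad g_N(\rho):=\bbE\big[\min\big(1,Ae^{\sqrt N}W_N(\rho)\big)\big],
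\]
where the constant $A$ is chosen below.

\begin{lemma}\label{three}
At $h=h_c$, the following hold.
\begin{itemize}
\item[(i)] For all $N>s$, we have $c_0\le\int_0^1g_N(\rho)\dd\rho$.
\item[(ii)] If $\rho>c_0$, then $\lim_{N\to\infty}g_N(\rho)=0$.
\item[(iii)] If $\rho>0$, then $\limsup_{N\to\infty}g_N(\rho)<1$.
\end{itemize}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{round}]
By (i), (ii) and Fatou's lemma, $c_0\le\int_0^{c_0}\limsup_Ng_N(\rho)\dd\rho$. By (iii), this is possible only if $c_0=0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{three}]
(i) Let $h>h_c$ be a point of differentiability, and consider the polymer of length $MN+1$. Condition on the contacts outside a block $iN+B$, $0\le i<M$, and let $a$ and $b$ be the nearest ones on either side. Take a non-empty configuration $\sigma$ in the block, with extreme points $x\le y$, and compare it with the empty one. By \eqref{Kb}, its conditional probability is at most
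\[
\frac{K(x-a)K(b-y)}{K(b-a)}\,v(\sigma)\le Ae^{(y-x)^\zeta}v(\sigma)\le Ae^{\sqrt N}v(\sigma),
\]
for some $A$ depending only on $K$. So the averaged probability that the block contains more than $\rho N$ contacts is at most $g_N(\rho)$, computed at $h$. Integrating over $\rho$, summing over the blocks and using \eqref{contact}, we get $c_0\le\tf'(h)\le\int_0^1g_N(\rho)\dd\rho$. Now let $h\downarrow h_c$ with $N$ fixed, and use dominated convergence.

\smallskip
(ii) For any $h$, we have $X_N(h)\ge\log Z_{[1,N]}+\beta\omega_N+h$, and the right-hand side divided by $N$ tends to $\tf(h)$ in $L^1$. Also $\bbE X_N(h)\le N\tf(h)+o(N)$ by Lemma \ref{fv}. Hence $X_N(h)/N\to\tf(h)$ in $L^1$. Choose $u>0$ such that $\tf(h_c+u)<\rho u$. At $h_c$ we have
\[
W_N(\rho)\le\exp\big(X_N(h_c+u)-\rho uN\big),
\]
so $e^{\sqrt N}W_N(\rho)$ tends to zero in probability.

\smallskip
(iii) Fix $d>0$ such that $p:=\bbP(\omega_1\le-2d)>0$, and call a site $x$ \emph{high} if $\omega_x>-d$. Let $\eta:=t/\sqrt N$, where $t$ is chosen below and $N$ is large. Independently at each high site of $B$, with probability $\eta$, replace $\omega_x$ by a fresh sample conditioned to be at most $-2d$. This defines an environment $\omega'\le\omega$, and we mark with a prime the quantities computed in $\omega'$. The density of the law of $\omega'_x$ with respect to that of $\omega_x$ differs from $1$ by at most $\eta/p$, so its second moment is at most $1+\eta^2/p^2$. By the Cauchy--Schwarz inequality, every set $\cA$ of environments on $B$ satisfies
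\begin{equation}\label{cs}
\bbP(\omega\in\cA)\ge e^{-t^2/p^2}\,\bbP(\omega'\in\cA)^2 .
\end{equation}

By Lemma \ref{fv} and Markov's inequality, there is a constant $A'$ such that the event
\[
\mathcal G:=\Big\{X_N(h_c)\le A'\sqrt N,\ \ \sum_{x\in B}\omega_x^2\le4N\Big\}
\]
has probability at least $1/2$. Fix $\delta>0$ such that $d\delta+2\sqrt\delta\le d\rho/2$. On $\mathcal G$, we split the sets $\sigma$ with $|\sigma|>\rho N$ into two classes.

If $\sigma$ has at most $\delta N$ high sites, then by the Cauchy--Schwarz inequality
\[
\sum_{x\in\sigma}\omega'_x\le\sum_{x\in\sigma}\omega_x\le-d(\rho-\delta)N+2\sqrt\delta N\le-d\rho N/2 .
\]
Recall that $h_c\le0$, and note that the products of factors $K$ sum to at most $1$ over the sets with given extreme points. So this class contributes at most $N^2e^{-\beta d\rho N/2}$ to $W'_N(\rho)$.

If $\sigma$ has more than $\delta N$ high sites, we use that each replacement lowers $\omega_x$ by at least $d$. This gives
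\[
\bbE[v'(\sigma)\mid\omega]\le v(\sigma)\big(1-\eta(1-e^{-\beta d})\big)^{\delta N}\le v(\sigma)\,e^{-(A'+2)\sqrt N},
\]
if we choose $t$ so that $t\delta(1-e^{-\beta d})=A'+2$.

Adding the two classes, we find that $\bbE[W'_N(\rho)\mid\omega]\le2e^{-2\sqrt N}$ on $\mathcal G$ for large $N$. Hence $\bbP(W'_N(\rho)\le4e^{-2\sqrt N})\ge1/4$. By \eqref{cs}, we have $W_N(\rho)\le4e^{-2\sqrt N}$ with probability at least $e^{-t^2/p^2}/16$. Therefore $\limsup_Ng_N(\rho)\le1-e^{-t^2/p^2}/16$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} M. Aizenman and J. Wehr, \emph{Rounding effects of quenched randomness on first-order phase transitions}, Comm. Math. Phys. \textbf{130} (1990), 489--528.

\bibitem{A} K. S. Alexander, \emph{Approximation of subadditive functions and convergence rates in limiting-shape results}, Ann. Probab. \textbf{25} (1997), 30--55.

\bibitem{CdH} F. Caravenna and F. den Hollander, \emph{A general smoothing inequality for disordered polymers}, Electron. Commun. Probab. \textbf{18} (2013).

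\bibitem{DGLT} B. Derrida, G. Giacomin, H. Lacoin and F. L. Toninelli, \emph{Fractional moment bounds and disorder relevance for pinning models}, Comm. Math. Phys. \textbf{287} (2009), 867--887.

\bibitem{G} G. Giacomin, \emph{Random Polymer Models}, Imperial College Press, 2007.

\bibitem{GT1} G. Giacomin and F. L. Toninelli, \emph{Smoothing effect of quenched disorder on polymer depinning transitions}, Comm. Math. Phys. \textbf{266} (2006), 1--16.

\bibitem{GT2} G. Giacomin and F. L. Toninelli, \emph{The localized phase of disordered copolymers with adsorption}, ALEA \textbf{1} (2006), 149--180.

\bibitem{GT3} G. Giacomin and F. L. Toninelli, \emph{On the irrelevant disorder regime of pinning models}, Ann. Probab. \textbf{37} (2009), 1841--1875.

\bibitem{IM} Y. Imry and S.-K. Ma, \emph{Random-field instability of the ordered state of continuous symmetry}, Phys. Rev. Lett. \textbf{35} (1975), 1399--1401.

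\bibitem{L} H. Lacoin, \emph{The rounding of the phase transition for disordered pinning with stretched exponential tails}, Ann. Appl. Probab. \textbf{27} (2017), 917--943; arXiv:1405.6875.

\bibitem{Led} M. Ledoux, \emph{The Concentration of Measure Phenomenon}, American Mathematical Society, 2001.

\end{thebibliography}

\end{document}
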